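\documentclass{article}

\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\den}{den}

\title{Linear independence of powers in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the least exponent $m$ for which the $m$-th powers of $r$ pairwise non-proportional elements of an integral domain are linearly independent over an algebraically closed ground field. Sam and Snowden proved that $m\le r!$, and in characteristic zero there is a quadratic bound. We show that in each positive characteristic the optimal bound grows faster than any polynomial and more slowly than any exponential. It lies between $\exp(c\log^2r/\log\log r)$ and $\exp(C\sqrt r\log^8r)$. If no quotient of two of the elements is a $p$-th power, the same lower bound holds and the upper bound improves to $\exp(C\log^5r)$.
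\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field. A {\em family} of size $r$ is a tuple $f_1,\ldots,f_r$ of non-zero elements of a commutative integral $k$-algebra, no two of which are proportional over $k$. A positive integer $m$ is a {\em dependent exponent} for the family if there is a relation
\begin{equation}\label{relation}
c_1f_1^m+\cdots+c_rf_r^m=0
\end{equation}
with $c_i\in k$ not all zero. Otherwise $m$ is an {\em independent exponent}. Two standard relations in characteristic $p$ are
\begin{eqnarray}
\label{frobenius} (1+y)^q-y^q-1&=&0,\\
\label{carlitz} \sum_{a\in\FF_q}(y-a)^n&=&0\qquad\mbox{if } s_q(n)\le q-2.
\end{eqnarray}
Here $q$ is a power of $p$, and $s_q(n)$ is the sum of the digits $n_j$ of $n$ in base $q$. Identity (\ref{carlitz}) is a case of the vanishing of Carlitz's power sums; see \cite{thakur}. It holds because $(y-a)^n=\prod_j(y^{q^j}-a)^{n_j}$ is a polynomial of degree $s_q(n)$ in $a$, and $\sum_{a\in\FF_q}a^i=0$ for $0\le i\le q-2$.

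Sam and Snowden \cite{samsnowden} proved that every family of size $r$ has an independent exponent $m\le r!$. Let $E_p(r)$ denote the best possible bound in this theorem for fields of characteristic $p$. For $p>0$ we call a family {\em separable} if no quotient $f_i/f_j$ with $i\neq j$ is a $p$-th power in the field of fractions. We write $E_p^{\rm sep}(r)$ for the best bound for separable families. To bound these numbers from above, it is enough to consider power series.

\begin{lemma}\label{arc}
For any family $f_1,\ldots,f_r$ there is a $k$-algebra homomorphism $k[f_1,\ldots,f_r]\to k[[x]]$ which maps it to a family of invertible power series. If the given family is separable, the image can be taken separable in $k((x))$.
\end{lemma}
\proof The field $F=k(f_1,\ldots,f_r)$ is finitely generated over $k$. For $i\neq j$ we can therefore write $f_i/f_j=g_{ij}^{\,q_{ij}}$ with $g_{ij}\in F$ and $dg_{ij}\neq0$. Here $q_{ij}$ is a power of the characteristic, and $q_{ij}=1$ in characteristic zero and in the separable case. On the variety ${\rm Spec}\,k[f_1,\ldots,f_r]$ choose a smooth point where all $f_i,g_{ij}$ are regular and non-zero, and where no $dg_{ij}$ vanishes. Restrict to a formal arc through this point whose tangent vector is annihilated by no $dg_{ij}$. Each $g_{ij}$ becomes a series with a non-zero linear term. \qed

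In characteristic zero, the Wronskian of the series $f_i^m$ divided by their product is a polynomial in $m$ of degree $\binom r2$. Its leading coefficient is the Vandermonde determinant of the logarithmic derivatives $f_i'/f_i$. Hence $E_0(r)=O(r^2)$. By an argument of this kind, Reznick \cite{reznick} showed that a family of complex polynomials has at most $\binom{r-1}2$ dependent exponents; see also \cite{newmanslater}. In characteristic $p$ the argument fails, because a non-zero polynomial can vanish at all integers. For fixed $p>0$ and large $r$ we know of no published improvement of the factorial bound.

The purpose of this paper is to decide whether $E_p(r)$ is polynomially bounded, and whether it grows as fast as an exponential. Both answers are negative. For each prime $p$ and all large $r$ we prove that
\begin{equation}\label{main}
\exp\Big(\frac{c\,\log^2r}{\log\log r}\Big)\le E_p^{\rm sep}(r)\le E_p(r)\le\exp\big(C\sqrt r\,\log^8r\big),
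\end{equation}
and that
\begin{equation}\label{mainsep}
E_p^{\rm sep}(r)\le\exp\big(C\log^5r\big).
\end{equation}
The positive constants $c,C$, and all implied constants below, depend only on $p$. Thus $E_p^{\rm sep}(r)$ has quasi-polynomial growth. We do not determine the exact power of the logarithm, and we do not know whether $E_p(r)$ is quasi-polynomial as well.

The upper bounds use Hasse derivatives, the usual substitute for higher derivatives in Wronskians \cite{garciavoloch}. We examine the exponent one $p$-adic digit at a time, as in Derksen's work on linear recurrences \cite{derksen}. Section \ref{spaces} describes the effect of changing a digit, and Section \ref{random} applies this to random digits. Section \ref{digits} shows that a small set of rational multipliers brings all exponents in a long interval within reach of (\ref{carlitz}). The bounds (\ref{main}) and (\ref{mainsep}) are deduced in Section \ref{bounds}.

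\section{Spaces of Hasse derivatives}
\label{spaces}

In this Section and the next, $k$ has characteristic $p>0$, and $f_1,\ldots,f_r$ is a family of invertible elements of $k[[x]]$, with $r\ge2$. We put $K=k((x))$.

For $J\ge0$ we say that two indices $i,i'$ belong to the same {\em class of level} $J$ if $f_i/f_{i'}$ is a $p^J$-th power in $K$. There is one class of level 0, the classes are refined as $J$ grows, and for large $J$ they are singletons. Let $A\subset\{1,\ldots,r\}$ have at least two elements. The {\em depth} of $A$ is the largest $a$ such that $A$ lies in one class of level $a$. The classes of level $a+1$ cut $A$ into at least two parts, which we call the {\em branches} of $A$.

Taylor expansion gives a $k$-algebra homomorphism $K\to K[[t]]$, written $g\mapsto g(x+t)$. Put
\[
u_i=f_i(x+t)/f_i(x)\in1+tK[[t]].
\]
The power $u_i^m$ is defined for any $p$-adic integer $m=\sum m_jp^j$. Fix such an $m$, and define operators $D_n$ on $K^A$ by
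\begin{equation}\label{operators}
u_i^m\,v_i(x+t)=\sum_{n\ge0}(D_nv)_i\,t^n,\qquad i\in A.
\end{equation}
They act on each coordinate separately. For $B\subset A$ we regard $K^B$ as a coordinate subspace of $K^A$, and we write $\one_B$ for the indicator vector of $B$.

For any non-empty $A$, let $U_J(A)$ be the smallest $K$-subspace of $K^A$ which contains $\one_A$ and is stable under all $D_n$ with $n<p^J$. By the Leibniz rule, it is spanned by the images of $\one_A$ under products of these operators. We say that $A$ is {\em free} at level $J$ if $U_J(A)=K^A$. We say that $A$ {\em splits} at level $J$ if $\one_B\in U_J(A)$ for all branches $B$ of $A$. Both properties persist at higher levels. The facts that we need are collected below.

\begin{lemma}\label{basic}
Let $A$ have depth $a$, let $O\subset A$, and put $V_J=U_J(A)\cap K^O$.
\begin{enumerate}
\item We have $U_J(A)\subset U_{J+1}(A)$. For $B\subset A$, the projection of $U_J(A)$ to $K^B$ is $U_J(B)$. The vectors of $U_J(A)$ are constant on classes of level $J$.
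\item Suppose that $m$ is a positive integer, and that $\sum_{i\in A}c_if_i^m=0$ with $c_i\in k$. If $\one_B\in U_J(A)$, then $\sum_{i\in B}c_if_i^m=0$.
\item The space $U_{a+j}(A)$ depends only on the digits $m_0,\ldots,m_{j-1}$.
\item There is an invertible diagonal operator $\Lambda$ on $K^A$, independent of $m$ and $O$, whose eigenspaces are the spaces $K^B$ for the branches $B$ of $A$, and which has the following property. If $\widetilde V_J$ is defined like $V_J$ with $m+p^j$ in place of $m$, then
\begin{equation}\label{flip}
\Lambda^{p^j}\,V_{a+j}\subset V_{a+j+1}+\widetilde V_{a+j+1}.
\end{equation}
\item Suppose that $m_0\neq0$, that $J>a$, and that $O$ is the complement of one branch of $A$. Then for each branch $B\subset O$, the projection of $V_J$ to $K^B$ is $U_J(B)$.
\end{enumerate}
\end{lemma}
\proof Part 1 follows from the definitions, since $u_i\equiv u_{i'}\bmod t^{p^J}$ for $i,i'$ in one class of level $J$. For part 2, consider the space of all $v$ with $\sum c_if_i^mv_i=0$. It contains $\one_A$. Taylor expansion of its defining equation shows that it is stable under all $D_n$. Hence it contains $U_J(A)$.

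Multiplying all $u_i$ by the same element of $1+tK[[t]]$ adds to $D_n$ a $K$-linear combination of $D_0,\ldots,D_{n-1}$. This does not change the spaces $U_J$. We may therefore divide all $f_i$ by $f_{i_0}$ for some $i_0\in A$, and assume that $f_i=g_i^{p^a}$ for $i\in A$. Then
\[
u_i=1+\lambda_i\,t^{p^a}+O\big(t^{2p^a}\big),\qquad \lambda_i=(g_i'/g_i)^{p^a}.
\]
We have $\lambda_i=\lambda_{i'}$ exactly when $(g_i/g_{i'})'=0$, that is, when $i,i'$ lie in the same branch. Put $Q=p^{a+j}$. Then
\[
u_i^{p^j}=1+\lambda_i^{p^j}t^Q+O\big(t^{2Q}\big).
\]
Hence the operators $D_n$ with $n<Q$ depend only on $m\bmod p^j$, which proves part 3. Moreover, replacing $m$ by $m+p^j$ changes $D_Q$ into $D_Q+\Lambda^{p^j}$, where $\Lambda={\rm diag}(\lambda_i)$. Both operators preserve $K^O$, so (\ref{flip}) follows. Adding a scalar to $\Lambda$ adds a scalar to $\Lambda^{p^j}$ and preserves (\ref{flip}), so we can make $\Lambda$ invertible.

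For part 5, take $i_0$ in the omitted branch. The vector $D_{p^a}\one_A=(m_0\lambda_i)_{i\in A}$ vanishes on that branch, so it lies in $V_J$. Its projection to $K^B$ is a non-zero multiple of $\one_B$. The projection of $V_J$ is stable under the $D_n$ with $n<p^J$, so it contains $U_J(B)$. The opposite inclusion follows from part 1. \qed

According to (\ref{flip}), the spaces $V_J$ can grow slowly for all choices of digits only if they are almost invariant under powers of $\Lambda$. We measure this with the metric
\[
\dist(V,W)=\dim(V+W)-\dim(V\cap W)
\]
on subspaces. Approximation of almost invariant subgroups and subspaces by invariant ones is a known principle for group actions \cite{bergmanlenstra,wagner,kazhdanpolishchuk}, and minimizing a submodular function is a familiar way to obtain invariant objects. We need a version that involves only finitely many powers of one operator.

\begin{lemma}\label{almost}
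Let $\Gamma$ be an invertible operator on a vector space of dimension at most $r$. Suppose that a subspace $V$ satisfies $\dist(V,\Gamma^nV)\le\rho$ for $0\le n\le r^2$. Then there is a $\Gamma$-stable subspace $W$ with $\dist(V,W)\le3\rho$.
\end{lemma}
\proof We may assume that $\rho>0$. Put $\ell=r^2$ and
\[
\Phi(W)=\sum_{n=0}^{\ell-1}\dist(W,\Gamma^nV),\qquad \Psi(W)=\Phi(W)-\rho\,(\dim W)^2.
\]
For any subspace $V'$ we have $\dist(W,V')=2\dim(W+V')-\dim W-\dim V'$. It follows that $\Phi(W+W')+\Phi(W\cap W')\le\Phi(W)+\Phi(W')$. By the triangle inequality,
\[
\Phi(\Gamma W)-\Phi(W)=\dist(W,\Gamma^{-1}V)-\dist(W,\Gamma^{\ell-1}V)\le\rho.
\]
Let $W$ minimize $\Psi$. The spaces $W+\Gamma W$ and $W\cap\Gamma W$ have dimensions $\dim W\pm e$ for some integer $e\ge0$. Therefore
\[
2\Psi(W)\le\Psi(W+\Gamma W)+\Psi(W\cap\Gamma W)\le2\Psi(W)+\rho-2\rho\,e^2.
\]
This forces $e=0$, so $W$ is stable. Finally, the inequality $\Psi(W)\le\Psi(V)$ gives $\ell\,(\dist(V,W)-\rho)-\rho\,r^2\le\ell\rho$. \qed

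\section{Exponents with random digits}
\label{random}

Now let $m$ be a random $p$-adic integer. We fix $m_0=1$, and we choose the other digits independently and uniformly from $\{0,1\}$. Our goal is to show that any set $A$ is likely to split at a level not far above its depth.

Let $0<\varepsilon\le1/2$, and let $\tau$ be the least integer with $p^\tau>r^2$. We use the parameters
\begin{equation}\label{parameters}
\begin{array}{c}
\displaystyle h=\lceil\log_2r\rceil,\qquad \eta=\frac1{7p\,\tau(\tau+1)},\qquad S=\Big\lceil\frac{\log(r^2/\varepsilon)}\eta\Big\rceil,\\[10pt]
T=\tau Sh,\qquad R=Th,\qquad \nu=\lceil\sqrt r\,\rceil,\qquad Y=R\nu.
\end{array}
\end{equation}
The first Lemma says that $V_J$ quickly fills $K^O$, provided that it generates this space under $\Lambda$.

\begin{lemma}\label{growth}
Let $A,a,O,V_J,\Lambda$ be as in Lemma $\ref{basic}$. Let $J>a$, and fix the digits $m_0,\ldots,m_{J-a-1}$. Suppose that $V_J$ lies in no proper $\Lambda$-stable subspace of $K^O$. Then $V_{J+T}=K^O$ with probability at least $1-\varepsilon$.
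\end{lemma}
\proof All subspaces and codimensions are taken in $K^O$, and the letter $H$ is reserved for $\Lambda$-stable subspaces. For $\theta\in\{2^{-h},\ldots,1/2,1\}$ put
\[
\delta_\theta(H,V)=\theta\codim H-\dim\frac{V+H}H,\qquad \Delta_\theta(V)=\max_H\,\delta_\theta(H,V).
\]
The number $\Delta_\theta(V)/\theta$ is an integer between $0$ and $r$, and it does not increase when $V$ grows. The hypothesis gives $\Delta_{2^{-h}}(V_J)=0$. If $\Delta_1(V)=0$ then $V=K^O$, as we see by taking $H=0$.

Let $I\ge J$ and $j=I-a$. Fix the digits below $m_j$, and put $V=V_I$ and $\Delta=\Delta_\theta(V)$. We claim that
\begin{equation}\label{drift}
\Delta_{\theta/2}(V)=0\quad\Longrightarrow\quad{\bf E}\,\Delta_\theta(V_{I+\tau})\le(1-\eta)\,\Delta,
\end{equation}
where the expectation is over the digits $m_j,\ldots,m_{j+\tau-1}$.

Take any values of these $\tau$ digits, and let $W_\tau$ be the resulting space $V_{I+\tau}$. For $0\le i<\tau$, let $W_i$ be the space $V_{I+\tau}$ obtained after changing the single digit $m_{j+i}$. All these spaces contain $V$, and (\ref{flip}) gives
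\begin{equation}\label{contain}
\Gamma^{p^i}V\subset W_i+W_\tau\qquad(0\le i<\tau),\qquad\mbox{where }\ \Gamma=\Lambda^{p^j}.
\end{equation}
Put $\sigma_i=\Delta-\Delta_\theta(W_i)$ and $\sigma=\sigma_0+\cdots+\sigma_\tau$. We will bound $\sigma$ from below.

Choose $H_i$ with $\delta_\theta(H_i,W_i)=\Delta-\sigma_i$. Since $\delta_\theta(H_i,W_i)\le\delta_\theta(H_i,V)\le\Delta$, we have
\begin{equation}\label{nearmax}
\Delta-\delta_\theta(H_i,V)\le\sigma_i,\qquad \dim\frac{W_i+H_i}{V+H_i}\le\sigma_i.
\end{equation}
For any $H,H'$ we have
\[
\delta_\theta(H+H',V)+\delta_\theta(H\cap H',V)\ge\delta_\theta(H,V)+\delta_\theta(H',V).
\]
The second term on the left is at most $\Delta$, so the function $\Delta-\delta_\theta(\,\cdot\,,V)$ is subadditive. Hence $H=H_0+\cdots+H_\tau$ satisfies
\begin{equation}\label{lowerdelta}
\delta_\theta(H,V)\ge\Delta-\sigma.
\end{equation}

Let $\overline V$ be the image of $V$ in $K^O/H$. By (\ref{contain}) and (\ref{nearmax}),
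\[
\dist\big(\overline V,\Gamma^{p^i}\overline V\big)\le2(\sigma_i+\sigma_\tau)\qquad(0\le i<\tau).
\]
Expand $n\le r^2$ in base $p$. Since $\Gamma$ preserves distances, the triangle inequality gives $\dist(\overline V,\Gamma^n\overline V)\le2p\tau\sigma$. The diagonal operators $\Gamma$ and $\Lambda$ have the same eigenspaces, and hence the same stable subspaces. Lemma \ref{almost} therefore provides a $\Lambda$-stable space $H'\supset H$ with $\dist(\overline V,H'/H)\le6p\tau\sigma$. This distance is $\alpha+\beta$, where
\[
\alpha=\dim\frac{V+H'}{H'},\qquad\beta=\dim\frac{V+H'}{V+H}.
\]
The assumption $\Delta_{\theta/2}(V)=0$ gives $\theta\codim H'\le2\alpha$, so $\delta_\theta(H',V)\le\alpha$. Consequently,
\[
\delta_\theta(H,V)=\delta_\theta(H',V)+\beta-(1-\theta)\dim(H'/H)\le\alpha+\beta\le6p\tau\sigma.
\]
Together with (\ref{lowerdelta}), this yields $\sigma\ge\Delta/(7p\tau)$ for every choice of the $\tau$ digits. When the digits are random, $\sigma_0,\ldots,\sigma_\tau$ all have the same distribution. Thus ${\bf E}\,\sigma_\tau\ge\eta\Delta$, which is (\ref{drift}).

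Once $\Delta_{\theta/2}$ vanishes, it stays zero. We apply (\ref{drift}) to $S$ successive blocks of $\tau$ digits. By Markov's inequality, the probability that $\Delta_\theta$ is then non-zero is at most $re^{-\eta S}\le\varepsilon/r$. After $h\le r$ such stages we reach $\theta=1$, having used $T$ digits. \qed

This is all that separable families require. In general, the branches of $A$ have branches of their own, at arbitrary depths. We first treat the case when all branching has already taken place.

\begin{lemma}\label{free}
Suppose that the elements of $A$ lie in distinct classes of level $J$. Then $A$ is free at level $J+R$ with probability at least $1-r\varepsilon$.
\end{lemma}
\proof We show by induction on $|A|$ that $A$ is free at level $J+T\lfloor\log_2|A|\rfloor$, except with probability at most $(|A|-1)\varepsilon$. This is clear for $|A|=1$. Otherwise the depth $a$ of $A$ is less than $J$. Let $B_0$ be a largest branch, let $O=A\setminus B_0$, and put $J'=J+T\lfloor\log_2|A|\rfloor-T$.

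The branches in $O$ have size at most $|A|/2$. By induction, except with probability at most $(|A|-2)\varepsilon$, they are all free at level $J'$, and $B_0$ is free at level $J'+T$. Freeness of the branches in $O$ at level $J'$ depends only on the digits below $m_{J'-a}$. When it holds, $V_{J'}$ projects onto each eigenspace of $\Lambda$ in $K^O$, by part 5 of Lemma \ref{basic}. Then Lemma \ref{growth} applies, and $K^O\subset U_{J'+T}(A)$ except with conditional probability at most $\varepsilon$. A subspace of $K^A$ which contains $K^O$ and projects onto $K^{B_0}$ is the whole space. \qed

Branching may, however, continue for many more levels than we can afford to wait. In that case we choose an interval of levels with little branching, and set aside the elements involved in it. Let $P(A)$ denote the number of unordered pairs of elements of $A$ which lie in different branches.

\begin{lemma}\label{split}
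Let $A$ have depth $a$, and suppose that $P(A)<2^i$ for an integer $i\ge0$. Then $A$ splits at level $a+16Yi$ with probability at least $1-(2r+1)^i\varepsilon$.
\end{lemma}
\proof We use induction on $i$. Since $P(A)\ge1$, the case $i=0$ is vacuous.

{\bf Step 1.} We choose two levels $J_1<J_2$, independently of $m$. For a branch $B$, let $n_B(J)$ be the number of classes of level $J$ which meet $B$. Let $n(J)$ be the same number for $A$. The function
\[
g(J)=\sum_B\,(|A|-|B|)\,n_B(J)
\]
is non-decreasing, with values in $[0,2P(A)]$. Divide $[a+16Y(i-1),\,a+16Yi]$ into 8 intervals of length $2Y$. On one of them, say $[I,I+2Y]$, the function $g$ increases by at most $P(A)/4$. Put $J_2=I+2Y$. Among $I+R,\,I+2R,\ldots,\,I+\nu R$ choose $J_1$ so that
\begin{equation}\label{fewclasses}
n(J_1)-n(J_1-R)\le r/\nu\le\nu.
\end{equation}
Note that $J_2-J_1\ge Y$.

Let $A'\subset A$ contain one element of each class of level $J_2$ which meets $A$. It has depth $a$, and its branches are the sets $B'=B\cap A'$. By part 1 of Lemma \ref{basic}, it suffices to show that $A'$ splits at some level $J\le J_2$.

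Write $A'=O\cup Z$, where $O$ consists of the elements whose class of level $J_1$ contains no other element of $A'$, and $Z$ is the complement. A class of level $J_1$ with $d\ge2$ elements in $A'$ contributes $d\le2(d-1)$ elements to $Z$. Hence $|Z\cap B|\le2\,(n_B(J_2)-n_B(J_1))$. It follows that at most
\begin{equation}\label{halving}
2\,\big(g(J_2)-g(J_1)\big)\le P(A)/2
\end{equation}
of the pairs counted by $P(A)$ have an element in $Z$.

{\bf Step 2.} Put $V_J=U_J(A')\cap K^O$, and let $\Lambda$ be the operator of Lemma \ref{basic} for $A'$. We claim that, except with probability at most $(r+1)\varepsilon$, the space $V_J$ is $\Lambda$-stable for some $J\in[J_1,J_2]$.

Apply Lemma \ref{free} to representatives in $A'$ of the classes of level $J_1-R$. Except with probability at most $r\varepsilon$, we get $\dim U_{J_1}(A')\ge n(J_1-R)$. The space $V_{J_1}$ is the kernel of the projection $U_{J_1}(A')\to K^Z$. The image has dimension at most $n(J_1)-|O|$, because its vectors are constant on classes of level $J_1$. By (\ref{fewclasses}), $V_{J_1}$ then has codimension at most $\nu$ in $K^O$.

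Fix digits below $m_{J_1-a}$ for which this codimension bound holds. If $V_J$ is not $\Lambda$-stable, then it is not stable under $\Lambda^{p^{J-a}}$. By (\ref{flip}), at least one value of the digit $m_{J-a}$ gives $\dim V_{J+1}>\dim V_J$. Define $X_J=2^{\dim V_{J_1}-\dim V_J}$ if none of $V_{J_1},\ldots,V_{J-1}$ is stable, and $X_J=0$ otherwise. Then $X_{J_1}=1$ and ${\bf E}\,X_{J+1}\le\frac34\,{\bf E}\,X_J$. If no $V_J$ with $J\in[J_1,J_2]$ is stable, then $X_{J_2}\ge2^{-\nu}$. This has probability at most
\[
2^\nu(3/4)^Y\le e^{\nu-Y/4}\le\varepsilon,
\]
since $Y=R\nu$ and $R\ge4+4\log(1/\varepsilon)$. The claim follows.

{\bf Step 3.} Let $C'$ be a branch of $A'$. If $C'\cup Z$ meets another branch, then it has depth $a$, and its branches are cut out by those of $A$. By (\ref{halving}) we have $P(C'\cup Z)<2^{i-1}$, so the induction hypothesis applies to it. Hence, except with probability at most $r(2r+1)^{i-1}\varepsilon$, the following holds for all $J\ge J_1$ and all branches $B',C'$ of $A'$:
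\begin{equation}\label{local}
\mbox{some vector of $U_J(A')$ agrees with $\one_{B'}$ on $C'\cup Z$.}
\end{equation}
If $C'\cup Z$ lies in one branch, then (\ref{local}) is satisfied by $\one_{A'}$ or by $0$.

{\bf Step 4.} Suppose that (\ref{local}) holds, and that $V_J$ is $\Lambda$-stable with $J\in[J_1,J_2]$. Fix $B'$. For each branch $C'$ let $v_{C'}$ be a vector as in (\ref{local}), and let $v$ be any one of these vectors. Each difference $v_{C'}-v$ vanishes on $Z$, so it lies in $V_J$. The coordinate projection $\pi_{C'}$ to $K^{C'}$ is a polynomial in $\Lambda$, so it preserves $V_J$. Therefore
\[
\one_{B'}=\sum_{C'}\pi_{C'}\,v_{C'}=v+\sum_{C'}\pi_{C'}(v_{C'}-v)\in U_J(A').
\]
Thus $A'$ splits at level $J$. The excluded events have total probability at most $r(2r+1)^{i-1}\varepsilon+(r+1)\varepsilon\le(2r+1)^i\varepsilon$. \qed

\section{Multiples with small digit sum}
\label{digits}

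The $q$ functions $y-a$ with $a\in\FF_q$ have the independent exponent $q-1$, so identity (\ref{carlitz}) by itself gives only a linear lower bound. To get more, we pull the identity back to Kummer coverings and use the functions $(y-a)^{e/b}$. An exponent $m$ divisible by $b$ is dependent for them if $em/b$ has a small digit sum. Denominators cannot be avoided here, since every positive multiple of $q-1$ has digit sum at least $q-1$. The next Lemma shows that polynomially many pairs $(b,e)$ serve an interval of superpolynomial length.

\begin{lemma}\label{cover}
Let $L$ be a sufficiently large integer in terms of $p$, and let $q$ be the power of $p$ with $L^L\le q<pL^L$. There are sets ${\cal B},{\cal E}$ of positive integers with the following properties.
\begin{enumerate}
\item We have $|{\cal B}|\le2q^{24}$ and $|{\cal E}|\le q^4$. The elements of ${\cal B}$ are prime to $p$.
\item For each positive integer $m\le q^L$ prime to $p$, there are a divisor $b\in{\cal B}$ of $m$ and an integer $e\in{\cal E}$ such that $s_q(em/b)\le q-2$.
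\end{enumerate}
\end{lemma}
\proof Put $M=q^L$, $\kappa=12/L$ and $w=\lfloor q/(8L)\rfloor$, so that $w\ge q/(9L)$. Let $X=\sum_{j<2L}d_jq^j$, where the digits $d_j$ are independent and uniform in $\{0,\ldots,w-1\}$. Let $X'$ be an independent copy of $X$. There are no carries in the sum $X+X'$, so
\begin{equation}\label{smallsum}
0\le X+X'<M^2,\qquad s_q(X+X')\le q/2\le q-2.
\end{equation}
Write $\|\cdot\|$ for the distance to the nearest integer. Summing geometric series gives
\begin{equation}\label{fourier}
F(\alpha):=\big|\,{\bf E}\exp(2\pi{\rm i}\,\alpha X)\big|\le\prod_{j<2L}\min\Big(1,\,\frac1{2w\,\|q^j\alpha\|}\Big).
\end{equation}
Let $\alpha$ run over the fractions in $(0,1)$ whose reduced denominator $\den\alpha$ is at most $M$ and prime to $p$. We first show that
\begin{equation}\label{dirichlet}
\sum_\alpha F(\alpha)\,(\den\alpha)^{-\kappa}\le\frac12.
\end{equation}

If $\den\alpha\le q^{1/4}$, then $\|q^j\alpha\|\ge q^{-1/4}$ for all $j$. Since $2w\ge q^{3/4}$, two factors in (\ref{fourier}) give $F(\alpha)\le1/q$. There are at most $q^{1/2}$ such fractions, so they contribute at most $q^{-1/2}$.

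Every other denominator lies in $(q^{n/4},q^{n/2}]$ for some $1\le n\le2L$. Two distinct fractions with denominators in this interval differ by at least $q^{-n}$. Hence they have different strings of first $n$ digits in base $q$. If the $(j+1)$-th digit of $\alpha$ is $d$, then $\|q^j\alpha\|\ge\min(d,q-1-d)/q$. We keep the first $n$ factors in (\ref{fourier}) and sum over all strings of $n$ digits. This bounds the sum of $F(\alpha)$ over these fractions by $G^n$, where
\[
G=2+\frac qw\,(1+\log q)\le\frac{L^3}8\le\frac{q^{\kappa/4}}8.
\]
Their contribution to (\ref{dirichlet}) is thus at most $8^{-n}$. As $q^{-1/2}+1/7\le1/2$, inequality (\ref{dirichlet}) follows.

Call an integer $b$ {\em bad} if $F(\alpha)\ge b^{-\kappa}$ for one of our fractions $\alpha$ with denominator $b$. By (\ref{dirichlet}), the sum of $b^{-2\kappa}$ over bad integers is at most $1/2$. Let ${\cal B}$ be the set of integers up to $M$ which are products of bad integers, including the empty product. Then
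\[
\sum_{b\in{\cal B}}b^{-2\kappa}\le1+\frac12+\frac14+\cdots=2,\qquad\mbox{so}\quad|{\cal B}|\le2M^{2\kappa}=2q^{24}.
\]

Let $m\le M$ be prime to $p$. Dividing by bad integers as long as possible, we write $m=bm'$, where $b\in{\cal B}$ and $m'$ has no bad divisor. By orthogonality of characters and (\ref{dirichlet}), the probability that $m'$ divides $X+X'$ is at least
\[
\frac1{m'}\Big(1-\sum_{\den\alpha\,\mid\,m'}F(\alpha)^2\Big)\ge\frac1{m'}\Big(1-\sum_\alpha F(\alpha)\,(\den\alpha)^{-\kappa}\Big)\ge\frac1{2m'}.
\]
Each value of $X+X'$ has probability at most $w^{-2L}\le(9L)^{2L}/M^2\le q^3/M^2$. Therefore $X+X'$ takes at least $M^2/(2q^3m')\ge2$ values divisible by $m'$. We discard the value 0. By (\ref{smallsum}), at least $M^2/(4q^3m')$ positive integers $e\le M^2/m'$ satisfy $s_q(em')\le q-2$.

If $2^i\le m'<2^{i+1}$, these $e$ form a proportion at least $1/(8q^3)$ of the integers in $[1,M^2/2^i]$. Choose $\lfloor8q^3\log M\rfloor+1$ integers in this interval independently at random. The probability that none of them suits a given $m'$ is less than $1/M$. Hence some choice suits all the numbers $m'\in[2^i,2^{i+1})$ that occur. Let ${\cal E}$ be the union of such choices over $0\le i\le\log_2M$. Then $|{\cal E}|\le(1+\log_2M)(1+8q^3\log M)\le q^4$. \qed

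\section{Bounds for independent exponents}
\label{bounds}

We can now prove the results announced in the Introduction. The prime $p$ is fixed throughout.

\begin{theorem}\label{lower}
There is $c>0$ such that, for all large $r$,
\[
E_p(r)\ge E_p^{\rm sep}(r)\ge\exp\Big(\frac{c\,\log^2r}{\log\log r}\Big).
\]
In particular, there is no polynomial bound in any positive characteristic.
\end{theorem}
\proof Take $L,q,{\cal B},{\cal E}$ as in Lemma \ref{cover}. Let $y$ and $z_{b,e}$, for $(b,e)\in{\cal B}\times{\cal E}$, be independent variables over $k$. In an algebraic closure of the field which they generate, choose elements $\xi_{a,b}$ with $\xi_{a,b}^{\,b}=y-a$, for $a\in\FF_q$ and $b\in{\cal B}$. Let $F$ be the field generated over $k$ by all these elements and variables. It is a finite separable extension of the rational function field. Write $e^*$ for the largest divisor of $e$ prime to $p$, and put
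\[
f_{a,b,e}=z_{b,e}\,\xi_{a,b}^{\,e^*}\in F.
\]
The logarithmic differentials
\[
\frac{df_{a,b,e}}{f_{a,b,e}}=\frac{dz_{b,e}}{z_{b,e}}+\frac{e^*}b\,\frac{dy}{y-a}
\]
are pairwise distinct. Hence the $f_{a,b,e}$ form a separable family, of size at most $2q^{29}$.

Let $m\le q^L$ be prime to $p$, and take $b,e$ as in part 2 of Lemma \ref{cover}. Since $e/e^*$ is a power of $p$, identity (\ref{carlitz}) gives
\[
\Big(\sum_{a\in\FF_q}f_{a,b,e}^{\,m}\Big)^{e/e^*}=z_{b,e}^{\,me/e^*}\sum_{a\in\FF_q}(y-a)^{em/b}=0.
\]
So $m$ is a dependent exponent. Raising relations to $p$-th powers, we see that all $m\le q^L$ are dependent.

For large $r$, choose the largest $L$ with $2(pL^L)^{29}\le r$, and enlarge the family to size $r$ by new independent variables. Then $L\gg\log r/\log\log r$ and $\log q\gg\log r$, while $E_p^{\rm sep}(r)>q^L$. \qed

\begin{theorem}\label{uppersep}
There is $C>0$ such that $E_p^{\rm sep}(r)\le\exp(C\log^5r)$ for all $r\ge2$.
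\end{theorem}
\proof By Lemma \ref{arc} we may assume that we are in the setting of Section \ref{spaces}, and that $A=\{1,\ldots,r\}$ has depth 0 and singletons as branches. The diagonal entries of $\Lambda$ are distinct, so $\one_A$ lies in no proper $\Lambda$-stable subspace. We apply Lemma \ref{growth} with $O=A$, $J=1$ and $\varepsilon=1/2$. For some $m$, the set $A$ is free at level $T+1$. By part 3 of Lemma \ref{basic}, we may truncate $m$ to a positive integer below $p^{T+1}$. This exponent is independent by part 2 of the same Lemma. In (\ref{parameters}) we have $\tau,h=O(\log r)$ and $S=O(\log^3r)$, so $T=O(\log^5r)$. \qed

\begin{theorem}\label{upper}
There is $C>0$ such that $E_p(r)\le\exp(C\sqrt r\,\log^8r)$ for all $r\ge2$.
\end{theorem}
\proof We again use Lemma \ref{arc}. Consider the set $\{1,\ldots,r\}$, its branches, the branches of these, and so on. Fewer than $r$ of the resulting sets have more than one element. Each such set $A$ satisfies $P(A)<2^{2h}$. Put
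\[
\varepsilon=\frac1{2r\,(2r+1)^{2h}},\qquad N=32Yh.
\]
By Lemma \ref{split}, there is an $m$ for which each of these sets splits at level $a+N$, where $a$ is its depth. By part 3 of Lemma \ref{basic}, all these conditions depend only on $m_0,\ldots,m_{N-1}$. So we may take $m$ to be a positive integer below $p^N$.

Suppose that (\ref{relation}) holds for this $m$. By part 2 of Lemma \ref{basic}, the subsum over each branch of $\{1,\ldots,r\}$ vanishes. Repeating this down to singletons, we get $c_if_i^m=0$ for all $i$. Hence $m$ is an independent exponent.

Finally, $\log(1/\varepsilon)=O(\log^2r)$. Formulas (\ref{parameters}) give $S=O(\log^4r)$, $T=O(\log^6r)$ and $R=O(\log^7r)$. Therefore $N=O(\sqrt r\,\log^8r)$. \qed

\end{document}
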